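# Gravitational spin Hall effect with photon–graviton conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational spin Hall equations describe how light deviates from null geodesics at first order in the wavelength. They treat light as a test field. In a background electromagnetic field, however, light converts into gravitational waves, and this changes the rays at the same order. We derive covariant ray equations for the full linearized Einstein–Maxwell system, on any smooth globally hyperbolic background of dimension $n\ge4$ and for any polarization. The known equations for light and for gravitational waves are special cases. In general, the wave carries an effective electric dipole moment, which produces a force, a torque and an anomalous velocity. We prove that the equations govern the polarization-dependent part of the centroid of exact solutions, also through caustics, with an error of second order in the wavelength. For a Reissner–Nordström black hole, conversion multiplies the transverse displacement of the total centroid by a factor between 1 and 2. For a Kerr–Newman black hole, even the light that emerges as light has a helicity-dependent deflection that the test-field equations miss.

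## I. Introduction

At infinite frequency, light follows null geodesics whatever its polarization. At first order in the wavelength, the path of a wave packet depends on its polarization. Oancea *et al.* [1] obtained covariant ray equations for this gravitational spin Hall effect from a WKB expansion of Maxwell's equations, for circularly polarized light on an arbitrary four-dimensional spacetime. Closely related equations were found by Frolov [2].

The theory has since grown in several directions. Harte and Oancea [3] identified the equations as a case of the Mathisson–Papapetrou equations. They have been extended to gravitational waves in vacuum [4] and to light in an axion background [5]. Their solutions and conservation laws near black holes are studied in Refs. [6,7]. Ray equations with error bounds have been proved for photonic crystals [8] and, by Collingbourne, Oancea and Sbierski [9], for Gaussian beams in static isotropic media.

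These works propagate a single species of wave. The same is true of recent calculations on the Reissner–Nordström spacetime [10] and on a standing electrovacuum wave [11]. But if light is a perturbation of the Maxwell field present in the background, it converts into gravitational waves [12]. This conversion is well understood within geometrical optics [13–16]. Its rate is independent of frequency, so it enters the dispersion relation at exactly the order of the spin Hall effect. It also turns helicity $\pm1$ into helicity $\pm2$, whereas Ref. [1] relies on a constant helicity.

In this work, we derive the ray equations of the coupled system, Eqs. (4.5), and prove an error estimate for exact solutions. We also obtain the centroid of the electromagnetic component alone. To our knowledge, the conversion terms in these equations and the estimate for the coupled system are new. The link between ray displacements and the Berry connection goes back to Littlejohn and Flynn [17]. Ray equations with an evolving internal state are known in anisotropic media and plasmas [18,19], and a Stern–Gerlach force is known for photon–axion mixing in flat space [20]. We transport the polarization on phase space, in the spirit of Dencker [21], so that caustics need no special treatment.

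Section II presents the field equations and the wave packets. Section III constructs exact solutions and computes their centroids. Section IV derives the ray equations and states the main theorem. Section V treats charged black holes, and Sec. VI summarizes the results.

### Notations and conventions

The signature is $(-,+,\dots,+)$, $G=c=1$, and $[\nabla_\mu,\nabla_\nu]v^\alpha=R^\alpha{}_{\beta\mu\nu}v^\beta$. Greek indices refer to spacetime and Latin indices to space. On $T^*\mathcal M$ we use $\Omega=dp_\mu\wedge dx^\mu$ and the geodesic vector field $X$, defined by $\Omega(X,\cdot)=-d(p^2/2)$.

$\mathrm{Op}$ is the Weyl quantization in the spatial variables, with $\mathrm{Op}(p_i)=-i\epsilon\partial_i$. We use its standard calculus [22], in particular the composition law

$$b\,\#\,c=bc+\frac{\epsilon}{2i}\{b,c\}+\mathcal O(\epsilon^2),\qquad \{b,c\}=X_bc=\frac{\partial b}{\partial p_i}\frac{\partial c}{\partial x^i}-\frac{\partial b}{\partial x^i}\frac{\partial c}{\partial p_i}.$$

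A field is $\mathcal O(\epsilon^\infty)$ if it and all its derivatives are $\mathcal O(\epsilon^k)$ for every $k$, locally uniformly. Hermitian products $\langle\cdot,\cdot\rangle$ are antilinear in the first entry.

## II. The Einstein–Maxwell equations and the wave packet ansatz

### A. Lagrangian formulation

Let $(\mathcal M,g)$ be smooth and globally hyperbolic, of dimension $n\ge4$. Assume that $(g,F)$ solves the field equations of the Lagrangian $R-2\Lambda-F_{\mu\nu}F^{\mu\nu}$. We perturb this solution by

$$\delta g=2\sqrt2\,h,\qquad \delta F=da.$$

Write $u=(a,h)$ and $\bar h=h-\frac12g\,\mathrm{tr}\,h$, and use the fibre metric $(u,u)=a^\mu a_\mu+\bar h^{\mu\nu}h_{\mu\nu}$. The bar on $h$ always means trace reversal; on other quantities it means complex conjugation.

One half of the quadratic part of the Lagrangian consists of the Maxwell and Fierz–Pauli terms, the coupling $4\sqrt2\,h^{\mu\nu}\big(F_{\mu\rho}\delta F_\nu{}^\rho-\frac14g_{\mu\nu}F^{\alpha\beta}\delta F_{\alpha\beta}\big)$, and terms without derivatives. Thus it is

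$$
\begin{aligned}
\mathscr L\simeq{}&-(\nabla_\rho u,\nabla^\rho u)+(\nabla^\mu a_\mu)^2+2\nabla^\nu\bar h_{\mu\nu}\nabla_\rho\bar h^{\mu\rho}\\
&+4\sqrt2\left(\bar h^{\mu\nu}F_{\mu\rho}\nabla_\nu a^\rho-h^{\mu\nu}F_{\mu\rho}\nabla^\rho a_\nu\right),
\end{aligned}\tag{2.1}
$$

where $\simeq$ means equality up to divergences and terms without derivatives of $u$. The linearized equations are $\hat Lu=0$, where $\hat L$ is the formally self-adjoint operator whose quadratic form is $\mathscr L$.

Everything below also applies to a test Maxwell field on an arbitrary globally hyperbolic metric. In that case one sets $F=0$ and omits $h$ and all quantities derived from it.

### B. Gauge condition

The gauge transformations, and the formal adjoint $G$ of the operator $K$ that generates them, are

$$
\begin{aligned}
K(\eta,\xi)&=\big(\nabla_\nu\eta+2\xi^\mu F_{\mu\nu},\ \sqrt2\,\nabla_{(\mu}\xi_{\nu)}\big),\\
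Gu&=\big(-\nabla^\mu a_\mu,\ -\sqrt2\,\nabla^\nu\bar h_{\mu\nu}+2F_{\mu\nu}a^\nu\big).
\end{aligned}\tag{2.2}
$$

Since the background solves the field equations, $\hat LK=0$ and $G\hat L=0$. Following the usual scheme [23], set $P=\hat L-KG$ and $P'=-GK$. Then

$$GP=P'G,\tag{2.3}$$

and $P'$ is $\Box$ plus terms of lower order. One integration by parts in Eq. (2.1) gives

$$\mathscr L-(Gu)^2\simeq-(\nabla_\rho u,\nabla^\rho u)-4\sqrt2\,h^{\mu\nu}F_{\mu\rho}\nabla^\rho a_\nu .$$

Hence $Pu=0$ reads, with dots for terms without derivatives,

$$
\begin{aligned}
\Box a_\nu+2\sqrt2\,F_{\mu\rho}\nabla^\rho h^\mu{}_\nu+\dots&=0,\\
\Box\bar h_{\mu\nu}-2\sqrt2\,F_{(\mu|\rho|}\nabla^\rho a_{\nu)}+\dots&=0.
\end{aligned}\tag{2.4}
$$

Any solution of $Pu=0$ and $Gu=0$ solves $\hat Lu=0$. Both $P$ and $P'$ have a well-posed Cauchy problem, with energy estimates and finite propagation speed [24].

### C. Wave packet ansatz

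Let $x^0$ be a time function with smooth spacelike Cauchy slices $\Sigma_T=\{x^0=T\}$. Fix a future-directed null geodesic $\gamma$ from $\Sigma_0$ to $\Sigma_{T_1}$, and coordinates $(x^0,x^i)$ around it. The bundle $\mathcal N$ of future null covectors has coordinates $(x^0,x^i,p_i)$, with $p_0=-\lambda(x,p_i)$. We write $\gamma_T\in T^*\Sigma_T$ for the position and spatial momentum of the geodesic at time $T$.

The root $p_0=-\lambda$ is simple. One can therefore determine $\lambda^\epsilon\sim\lambda+\epsilon\lambda_1+\dots$ order by order so that solutions of

$$i\epsilon\,\partial_0\Phi=\mathrm{Op}(\lambda^\epsilon)\Phi\tag{2.5}$$

that are localized near $\gamma$ in phase space satisfy $\Box\Phi=\mathcal O(\epsilon^\infty)$. All symbols are cut off outside a neighborhood of $\gamma$. Our ansatz is

$$u=\mathrm{Op}(q)\Phi+\mathcal O(\epsilon^\infty),\qquad q\sim q_0+\epsilon q_1+\dots,\tag{2.6}$$

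where the $q_j$ are smooth on $\mathcal N$ near $\gamma$. The scalar wave $\Phi$ carries the envelope and $q$ carries the polarization. The physical perturbation is $\mathrm{Re}\,u$.

### D. Assumptions on the initial conditions

Let $t^\mu$ be any future-directed unit timelike vector field. Put $E=-p\cdot t$, so that the observed frequency is $\omega=E/\epsilon$. The *screen* at $(x,p)$ is $\mathcal S=\{t,p\}^\perp$, and the polarization space is

$$W=\big(\mathcal S\oplus\mathrm{Sym}^2_0\,\mathcal S\big)\otimes\mathbb C,\qquad z=(e_\mu,\psi_{\mu\nu}),$$

where $\mathrm{Sym}^2_0$ denotes symmetric trace-free tensors. These bundles are defined on a neighborhood of $\mathcal N$ in $T^*\mathcal M$. Projecting the Levi-Civita connection onto $\mathcal S$ gives them a metric connection $D$. We assume the following.

1. The initial envelope $\Phi(0)$ has unit $L^2$ norm and is concentrated at $\gamma_0$. By this we mean that, at $T=0$ and for smooth $c$ with bounded derivatives,

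$$\langle\Phi,\mathrm{Op}(c)\Phi\rangle=\big[c(\gamma_T)+\mathcal O(\epsilon)\big]\|\Phi\|^2,\tag{2.7}$$

   and that $\mathrm{Op}(c)\Phi=\mathcal O(\epsilon^\infty)$ if $c$ vanishes near $\gamma_T$.

2. The initial polarization $z$ is a smooth unit section of $W$ near $\gamma_0$ in $T^*\Sigma_0$.

The first assumption holds for a plane wave multiplied by any Schwartz profile of width $\sqrt\epsilon$ with zero mean position and momentum. This includes Gaussian and Laguerre–Gaussian packets.

Concentration persists for $0\le T\le T_1$, by the usual proof of Egorov's theorem [22]. Indeed, Eq. (2.5) gives

$$\frac{d}{dT}\langle\Phi,\mathrm{Op}(c)\Phi\rangle=\big\langle\Phi,\mathrm{Op}\big(\partial_Tc+\{\lambda,c\}+2c\,\mathrm{Im}\lambda_1\big)\Phi\big\rangle+\mathcal O(\epsilon).$$

Solving the transport equation for $c$ backward from time $T$ yields Eq. (2.7), with $\|\Phi\|$ bounded above and below. Solving it to all orders yields the second property.

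## III. Higher-order geometrical optics

### A. Transport equations and exact solutions

For a differential operator $O$ of order $k$ we have

$$\epsilon^kO\,\mathrm{Op}(q)\Phi=\mathrm{Op}(O\diamond q)\Phi+\mathcal O(\epsilon^\infty).$$

The formal series $O\diamond q$ is computed from $\#$ and from the rule that $-i\epsilon\partial_0$ acts on $q$ as $-i\epsilon\partial_0q-q\,\#\,\lambda^\epsilon$. This action respects composition of operators, and $\lambda^\epsilon$ is defined by $\Box\diamond1=0$.

Write $P=\Box+2A^\mu\nabla_\mu+\dots$. In a local frame, the commutator of the scalar operator $\epsilon^2\Box$ with $\mathrm{Op}(q)$ has leading symbol $2i\epsilon Xq$. Therefore

$$P\diamond q=2i\epsilon\,(\nabla_X+A^\mu p_\mu)\,q_0+\mathcal O(\epsilon^2).\tag{3.1}$$

At each higher order, the same transport operator acts on $q_j$, with a source made from $q_0,\dots,q_{j-1}$. Thus $P\diamond q=0$ has a unique formal solution for given initial values. The same holds for $P'$.

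The coefficient of $\epsilon^j$ in $G\diamond q$ is $i\sigma_G(p)q_j$ plus terms involving $q_0,\dots,q_{j-1}$. Here

$$\sigma_G(p)(a,h)=(-p\cdot a,\,-\sqrt2\,\bar h_{\mu\nu}p^\nu)$$

is surjective. On $\Sigma_0$ we take $q_0=z$, which lies in its kernel. We then choose the initial values of $q_1,q_2,\dots$ successively so that $G\diamond q=0$ on $\Sigma_0$. By Eq. (2.3), $P'\diamond(G\diamond q)=0$, so uniqueness gives $G\diamond q=0$ for all $T$.

Summing the series by Borel's lemma and cutting off away from $\gamma$ gives a field $u_{\rm app}$ with

$$Pu_{\rm app}=\mathcal O(\epsilon^\infty),\qquad Gu_{\rm app}=\mathcal O(\epsilon^\infty).\tag{3.2}$$

Appendix A shows that a correction of size $\mathcal O(\epsilon^\infty)$ makes both equations exact, on any prescribed compact part of $\{0\le x^0\le T_1\}$. We call a solution that agrees with $u_{\rm app}$ up to $\mathcal O(\epsilon^\infty)$ a *wave packet*.

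### B. The polarization on the screen

Write $q_0=(a,h)$. Equations (2.4) and (3.1) give

$$\nabla_Xa_\nu=-\sqrt2\,(Fp)^\mu h_{\mu\nu},\qquad \nabla_X\bar h_{\mu\nu}=\sqrt2\,(Fp)_{(\mu}a_{\nu)},\tag{3.3}$$

where $(Fp)_\mu=F_{\mu\nu}p^\nu$. The gauge condition gives $p\cdot a=0$ and $\bar h_{\mu\nu}p^\nu=0$.

Let $z=(e,\psi)$ be the restriction of $(a,h)$ to the screen. If $l$ is the null normal to the screen with $p\cdot l=-1$, then

$$\mathrm{tr}\,h=\mathrm{tr}\,\psi-2h(p,l)=\mathrm{tr}\,\psi+\mathrm{tr}\,h.$$

Thus $\psi$ is trace-free and $z\in W$.

Let $f$ be the projection of $Fp$ onto the screen. On $\mathcal N$, the difference $Fp-f$ is proportional to $p$. So is the derivative $\nabla_X$ of a $D$-parallel screen vector. Contracting Eq. (3.3) with such vectors therefore gives

$$D_Xz=\mathsf A_fz,\qquad \mathsf A_f(e,\psi)=\sqrt2\,\Big(-\psi_{\mu\nu}f^\nu,\ [f_{(\mu}e_{\nu)}]^{\rm TF}\Big),\tag{3.4}$$

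where TF is the trace-free part on the screen. This is the geometrical optics law of conversion [13–16]. The operator $\mathsf A_f$ is real and antisymmetric, so $|z|=1$ is preserved.

The ray equations will involve two real moments of $z$:

$$S^{\mu\nu}=2\,\mathrm{Im}(\bar e^\mu e^\nu)+4\,\mathrm{Im}(\bar\psi^{\mu\rho}\psi^\nu{}_\rho),\qquad d_\mu=2\sqrt2\,\mathrm{Im}(\psi_{\mu\nu}\bar e^\nu).\tag{3.5}$$

The first is the spin tensor. The second measures the coherence between the electromagnetic and gravitational components. For an antisymmetric screen tensor $C$, let $\hat C$ be the infinitesimal rotation of $W$ induced by $e_\mu\mapsto C_{\mu\nu}e^\nu$. Direct substitution gives

$$\mathrm{Im}\langle z,\hat Cz\rangle=\tfrac12S^{\mu\nu}C_{\mu\nu},\qquad \mathrm{Im}\langle z,\mathsf A_fz\rangle=-d\cdot f.\tag{3.6}$$

### C. Centroid of the measured field

The observers $t^\mu$ measure an electric field and a tidal field. We combine them into

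$$\Psi=\sqrt\varrho\,\Big(-i\epsilon\,\delta F_{\mu\nu}t^\nu,\ \ \frac{\epsilon^2}{\sqrt2}\,\mathrm{Op}(E^{-1})\,\delta R_{\mu\alpha\nu\beta}t^\alpha t^\beta\Big),\tag{3.7}$$

where $\varrho\,d^{n-1}x$ is a volume element on the slices. We take components in an orthonormal frame of $t^\perp$.

With $\pi_\mu{}^\nu=\delta_\mu^\nu+p_\mu t^\nu/E$, the principal symbols of the two entries are $\sqrt\varrho\,E\,\pi_\mu{}^\nu a_\nu$ and $\sqrt\varrho\,E\,\pi_\mu{}^\alpha\pi_\nu{}^\beta h_{\alpha\beta}$. By the gauge condition, these are $\sqrt\varrho\,E$ times $e$ and $\psi$. Hence

$$\Psi=\mathrm{Op}\big(\sqrt w\,z+\mathcal O(\epsilon)\big)\Phi+\mathcal O(\epsilon^\infty),\qquad w=\varrho E^2.$$

At leading order, $|\Psi|^2$ is proportional to the sum of the electromagnetic and gravitational wave energy densities.

Let $\Pi$ be the identity, or the projection onto one of the two entries. Assume that the fraction $\mathcal I=|\Pi z|^2$ is nonzero at $\gamma_T$. For $y=x^i$ or $y=p_i$, let $\langle y\rangle_{\Pi\Psi}$ be the normalized expectation value, in $\Pi\Psi$ on $\Sigma_T$ near $\gamma$, of $x^i$ or $-i\epsilon\nabla^\perp_i$. Here $\nabla^\perp=d+\Gamma$ is the projected connection on $t^\perp$. We compare it with the centroid of the scalar envelope,

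$$\langle y\rangle_0=\frac{\langle\Phi,\mathrm{Op}(wy)\Phi\rangle}{\langle\Phi,\mathrm{Op}(w)\Phi\rangle}=y(\gamma_T)+\mathcal O(\epsilon).\tag{3.8}$$

The $\mathcal O(\epsilon)$ term here is the effect of the shape of the packet (compare Ref. [9]). It does not depend on the polarization.

Put $\tilde y=y-y(\gamma_T)$. The centered observable has symbol $\tilde y-i\epsilon\Gamma(X_y)$. The field $\Pi\Psi$ has symbol $v^\epsilon=v+\epsilon v_1+\dots$, with $v=\sqrt w\,\Pi z$. The composition law gives

$$
v^{\epsilon\dagger}\,\#\,\big[\tilde y-i\epsilon\Gamma(X_y)\big]\,\#\,v^\epsilon
=w\mathcal I\tilde y+\epsilon\,w\,\mathrm{Im}\langle\Pi z,D_{X_y}z\rangle+\epsilon\,c\,\tilde y+\mathcal O(\epsilon^2),\tag{3.9}
$$

where $c=2\,\mathrm{Re}\langle v,v_1\rangle+\{v^\dagger,v\}/2i$.

We now take the expectation value in $\Phi$ and use Eq. (2.7). Because $\tilde y$ vanishes at $\gamma_T$, the first term contributes $\mathcal O(\epsilon)$ and the third contributes only $\mathcal O(\epsilon^2)$. The normalization is $\|\Pi\Psi\|^2=[(w\mathcal I)(\gamma_T)+\mathcal O(\epsilon)]\|\Phi\|^2$. Dividing, we obtain

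$$\langle y\rangle_{\Pi\Psi}-\langle y\rangle_0=\frac{\epsilon\,\mathrm{Im}\langle\Pi z,D_{X_y}z\rangle+\mathrm{Cov}(y,\mathcal I)}{\mathcal I}\bigg|_{\gamma_T}+\mathcal O(\epsilon^2).\tag{3.10}$$

The covariance

$$\mathrm{Cov}(y,\mathcal I)=\frac{\big\langle\Phi,\mathrm{Op}\big(w\tilde y\,[\mathcal I-\mathcal I(\gamma_T)]\big)\Phi\big\rangle}{\langle\Phi,\mathrm{Op}(w)\Phi\rangle}=\mathcal O(\epsilon)$$

accounts for uneven conversion across the packet. For the total field it vanishes, and

$$\langle y\rangle_\Psi-\langle y\rangle_0=\epsilon\,\mathcal B(X_y)+\mathcal O(\epsilon^2),\qquad \mathcal B=\mathrm{Im}\langle z,Dz\rangle.\tag{3.11}$$

The subleading symbol $v_1$ has dropped out. In particular, a gauge transformation with parameters $\epsilon\,\mathrm{Op}(q')\Phi$ changes the centroids only by $\mathcal O(\epsilon^2)$, since it leaves the principal symbol of $\Psi$ unchanged.

## IV. Effective ray equations

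### A. The displacement as a vector field on phase space

Equation (3.11) involves derivatives of $z$ across a family of geodesics. We now reduce it to equations along a single ray.

Extend $z$ off $\mathcal N$ as a unit solution of Eq. (3.4), and define a vector field $Y$ on $T^*\mathcal M$ near $\gamma$ by

$$\Omega(Y,\cdot)=\mathcal B.\tag{4.1}$$

Consider the curve obtained by displacing $\gamma$ by $\epsilon Y$. To first order, it meets $\{x^0=T\}$ at the displacement $\epsilon Y'$, where $Y'=Y-cX$ and the number $c$ is fixed by $dx^0(Y')=0$. On $\{x^0=T\}$ the form $\Omega$ reduces to $dp_i\wedge dx^i$. Regard $X_y$ as tangent to $\mathcal N\cap\{x^0=T\}$, so that $\Omega(X,X_y)=0$. Then

$$dy(Y')=\Omega(Y',X_y)=\mathcal B(X_y).$$

Thus the displaced curve reproduces the shift (3.11) at every time. Moreover, $Y(p^2/2)=\mathcal B(X)=-d\cdot f$ by Eqs. (3.4) and (3.6). Along the displaced curve, therefore,

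$$\tfrac12p^2+\epsilon F_{\alpha\beta}d^\alpha p^\beta=\mathcal O(\epsilon^2).\tag{4.2}$$

The tangent to the displaced curve is $X+\epsilon Z+\mathcal O(\epsilon^2)$, with $Z=[X,Y]$. Since $X$ preserves $\Omega$, we have $\Omega(Z,\cdot)=\mathcal L_X\mathcal B$. For a vector field $V$ commuting with $X$,

$$X[\mathcal B(V)]=\mathrm{Im}\langle\mathsf A_fz,D_Vz\rangle+\mathrm{Im}\langle z,R^D(X,V)z\rangle+\mathrm{Im}\langle z,D_V(\mathsf A_fz)\rangle,$$

where $R^D$ is the curvature of $D$. The terms containing $D_Vz$ cancel because $\mathsf A_f$ is anti-Hermitian. Also $D_V\mathsf A_f=\mathsf A_{D_Vf}$. Using Eq. (3.6), we find

$$\Omega(Z,V)=\tfrac12S^{\alpha\beta}R^D_{\alpha\beta}(X,V)-d\cdot D_Vf.\tag{4.3}$$

The right-hand side depends only on the value of $z$ on the ray.

### B. Covariant form

Split $V$ into its spacetime part $V^\mu$ and its covariant vertical part $V^{\rm v}_\mu=\nabla_Vp_\mu$. Then $\Omega(Z,V)=Z^{\rm v}_\mu V^\mu-Z^\mu V^{\rm v}_\mu$. Write $\dot t_\mu=p^\nu\nabla_\nu t_\mu$ and $F(t,p)=F_{\alpha\beta}t^\alpha p^\beta$. The two terms of Eq. (4.3) are computed in Appendix B, with the result

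$$
\begin{aligned}
\Omega(Z,V)={}&\Big(\tfrac12S^{\alpha\beta}R_{\alpha\beta\nu\mu}p^\nu-d^\alpha p^\beta\nabla_\mu F_{\alpha\beta}\Big)V^\mu\\
&-\Big(\frac{S^{\nu\mu}\dot t_\nu}{E}+d_\nu F^{\nu\mu}+\frac{F(t,p)}{E}d^\mu\Big)V^{\rm v}_\mu .
\end{aligned}\tag{4.4}
$$

Reading off $Z$ gives the closed system

$$
\boxed{
\begin{aligned}
\frac{dx^\mu}{d\tau}&=p^\mu+\epsilon\left[\frac{S^{\mu\nu}p^\rho\nabla_\rho t_\nu}{p\cdot t}-F^{\mu\nu}d_\nu-\frac{F(t,p)}{p\cdot t}\,d^\mu\right],\\
\frac{\nabla p_\mu}{d\tau}&=-\epsilon\left[\frac12R_{\mu\nu\alpha\beta}\,p^\nu S^{\alpha\beta}+d^\alpha p^\beta\,\nabla_\mu F_{\alpha\beta}\right],\\
\frac{Dz}{d\tau}&=\mathsf A_fz .
\end{aligned}}\tag{4.5}
$$

Here $S$ and $d$ are given by Eq. (3.5). The initial value of $p_0$ is fixed by setting the left-hand side of Eq. (4.2) to zero.

Along a solution that starts within $\mathcal O(\epsilon)$ of $\gamma$ with the same polarization, $z$ differs from its value on $\gamma$ by $\mathcal O(\epsilon)$. This changes the first two equations only by $\mathcal O(\epsilon^2)$. By Grönwall's inequality, the displaced curve therefore stays within $\mathcal O(\epsilon^2)$ of the solution with the same initial point on $\Sigma_0$. Together with Sec. III, this proves our main result.

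**Theorem.** *Let $(\mathcal M,g)$ be smooth and globally hyperbolic, with $n\ge4$. Consider either the linearized Einstein–Maxwell equations about a solution $(g,F)$, or a test Maxwell field on an arbitrary $g$. Fix a null geodesic segment $\gamma$, an observer field $t^\mu$, and initial data as in Sec. II D.*

1. *There is a wave packet with these data that solves the field equations exactly on any prescribed compact part of $\{0\le x^0\le T_1\}$.*

2. *For every such packet, and for $y=x^i,p_i$, define*
$$y_\epsilon(T)=y(\gamma_T)+\langle y\rangle_\Psi-\langle y\rangle_0.$$
*The solution of Eqs. (4.5) that starts at $y_\epsilon(0)$ with polarization $z(\gamma_0)$ meets $\Sigma_T$ at $y_\epsilon(T)+\mathcal O(\epsilon^2)$, uniformly for $0\le T\le T_1$.*

3. *The centroids of the electromagnetic and gravitational components are given by Eq. (3.10), wherever the corresponding fraction $\mathcal I$ is nonzero.*

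In particular, take two packets with the same envelope and different polarizations. The difference of their centroids equals the difference of the corresponding rays, up to $\mathcal O(\epsilon^2)$. No assumption on conjugate points is needed.

For $n=4$ and $F=0$, circularly polarized light has $S=\pm e_1\wedge e_2$, where $e_1,e_2$ is an orthonormal screen frame. Equations (4.5) then become those of Ref. [1], in the form given in Eq. (2.17) of Ref. [3]. A circularly polarized gravitational wave has twice this spin, as in Ref. [4]. For $F\ne0$, the vector $\epsilon d^\mu$ acts as an electric dipole moment.

### C. Spin evolution and conservation laws

Rotational covariance gives $[\hat C,\mathsf A_f]=\mathsf A_{Cf}$. Equations (3.4) and (3.6) then imply $D_XS^{\mu\nu}=f^\mu d^\nu-d^\mu f^\nu$. Adding the components normal to the screen, given by Eq. (B2), we have

$$\nabla_XS^{\mu\nu}=f^\mu d^\nu-d^\mu f^\nu+\frac{(p^\mu S^{\nu\rho}-p^\nu S^{\mu\rho})\dot t_\rho}{p\cdot t}.\tag{4.6}$$

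The background field thus exerts a torque, and the helicity is not conserved.

For a Killing field $\xi$, define $J_\xi=p\cdot\xi+\frac\epsilon2S^{\mu\nu}\nabla_\mu\xi_\nu$, and differentiate it using Eqs. (4.5) and (4.6). The curvature terms cancel by $\nabla_\rho\nabla_\mu\xi_\nu=R_{\nu\mu\rho\sigma}\xi^\sigma$. The terms in $\dot t$ cancel by the antisymmetry of $\nabla_\mu\xi_\nu$. Since $Fp=f+p\,F(t,p)/(p\cdot t)$, what remains is

$$
\begin{aligned}
\frac{dJ_\xi}{d\tau}&=\epsilon\Big[-d^\alpha p^\beta\xi^\mu\nabla_\mu F_{\alpha\beta}+\big((Fp)^\mu d^\nu-p^\mu d_\alpha F^{\alpha\nu}\big)\nabla_\mu\xi_\nu\Big]+\mathcal O(\epsilon^2)\\
&=-\epsilon\,d^\alpha p^\beta(\mathcal L_\xi F)_{\alpha\beta}+\mathcal O(\epsilon^2).
\end{aligned}\tag{4.7}
$$

Every symmetry of $(g,F)$ therefore gives a conserved quantity to this order. The cancellation uses all the terms in Eqs. (4.5), so it also checks their coefficients.

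## V. Examples

From now on $n=4$. We use static observers in the black hole examples. Limits of infinite distance are taken after the expansion in $\epsilon$.

### A. Circularly polarized light

Let $\hat p$ be the direction of propagation seen by $t^\mu$. Choose $m=(e_1+ie_2)/\sqrt2$, with $(e_1,e_2,\hat p)$ right-handed and $D_Xm=0$. For $z=(z_1m,\,z_2\,m\otimes m)$, Eq. (3.4) becomes

$$\dot z_1=-\varphi z_2,\qquad \dot z_2=\bar\varphi z_1,\qquad \varphi=\sqrt2\,F_{\mu\nu}m^\mu p^\nu.\tag{5.1}$$

Pure light of helicity $s=+1$ starts with $(z_1,z_2)=(1,0)$. The solution for $s=-1$ is the complex conjugate of $z$.

Write $z_1=|z_1|e^{i\vartheta}$ and assume $z_1\neq0$. Let $\Delta y$ be half the difference between the centroids of the *electromagnetic* components for $s=+1$ and $s=-1$. The covariance term in Eq. (3.10) is the same for both helicities. A test field on the same metric has $z_1\equiv1$. Hence

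$$\Delta y=\Delta y_{\rm test}+\epsilon\{y,\vartheta\}+\mathcal O(\epsilon^2).\tag{5.2}$$

The test-field equations therefore give the correct helicity splitting of the emerging light if and only if $d\vartheta$ vanishes on $T^*\Sigma_T$ at $\gamma_T$. Iterating Eq. (5.1) gives

$$\vartheta=-\mathrm{Im}\iint_{\tau'<\tau}\varphi(\tau)\,\bar\varphi(\tau')\,d\tau'd\tau+\mathcal O(F^4).\tag{5.3}$$

This is quadratic in $F$, as is the curvature that $F$ generates.

### B. Reissner–Nordström black holes

Let $M$ and $Q$ be the mass and charge, and put $N=1-2M/r+Q^2/r^2$. For a ray with angular momentum $L\neq0$, the vector $f$ lies in the orbital plane and $|f|=|Q|L/r^3$. By reflection symmetry, the unit screen vector $e_1$ in that plane is $D$-parallel. We can therefore take $\varphi=QL/r^3$.

As a check, consider the eigenvectors $z=2^{-1/2}\big(e_1,\ \pm i(e_1\otimes e_1-e_2\otimes e_2)/\sqrt2\big)$ of $\mathsf A_f$. They have $S=0$ and $d=\pm e_1$, so Eq. (4.2) becomes

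$$p^2\pm2\epsilon QL/r^3=\mathcal O(\epsilon^2).$$

The exact decoupled potentials for odd-parity perturbations are [25]

$$V_\pm=\frac N{r^2}\left[\ell(\ell+1)-\frac{3M}{r}\pm\frac{\sqrt{9M^2+4Q^2(\ell-1)(\ell+2)}}{r}+\frac{4Q^2}{r^2}\right].$$

With $L=\epsilon(\ell+\frac12)$, they give $\epsilon^2V_\pm=N(L^2/r^2\pm2\epsilon|Q|L/r^3)+\mathcal O(\epsilon^2)$. The two dispersion relations agree.

For initially pure light of helicity $s$, Eq. (5.1) gives

$$z_1=\cos\Theta,\qquad z_2=\sin\Theta,\qquad \Theta=Q\int\frac{d\phi}{r},$$

where $\phi$ is the orbital angle and $\Theta$ is the known conversion phase [13,15]. The mean helicity is $s(1+\sin^2\Theta)$.

By Eq. (4.7), the angular momentum vector $\mathbf J$ is conserved. The rotational Killing field about the radial axis through the ray vanishes on that axis. Its conserved quantity therefore comes from the spin alone:

$$\mathbf J\cdot\hat{\mathbf r}=\epsilon s(1+\sin^2\Theta)\,\hat p_r.$$

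The latitude of the ray above the plane orthogonal to $\mathbf J$ is thus

$$\beta=\frac{\epsilon s}{L}\,(1+\sin^2\Theta)\,\hat p_r+\mathcal O(\epsilon^2).\tag{5.4}$$

The test-field result is the same expression with $\Theta=0$. Conversion multiplies it by a factor between 1 and 2, at every radius.

Now consider scattering with impact parameter $b$, asymptotic frequency $\omega$ and deflection angle $\chi$. We have $\mathbf J=\mathbf L_{\rm in}+\epsilon s\hat{\mathbf p}_{\rm in}$ and $\mathbf J\cdot\hat{\mathbf p}_{\rm out}=\epsilon s(1+\sin^2\Theta)$. The outgoing ray therefore leaves the initial orbital plane at the angle

$$\frac{s}{\omega b}\big(1-\cos\chi+\sin^2\Theta\big)=\frac{4s\,(2M^2+Q^2)}{\omega b^3}+\mathcal O(b^{-4}).\tag{5.5}$$

The expansion uses $\chi\sim4M/b$ and $\Theta\sim2Q/b$. The test-field equations miss the term in $Q^2$, which is half of the mass term at extremality.

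These results concern the total centroid. Since $z_1$ is real, Eq. (5.2) shows that the surviving light keeps its test-field helicity splitting. This changes when the black hole rotates.

### C. Kerr–Newman black holes

Let $\mathfrak a$ be the spin parameter and $\zeta=r-i\mathfrak a\cos\theta$. The Kerr–Newman Maxwell spinor is a constant multiple of $Q\zeta^{-3}\kappa_{AB}$, where $\kappa_{AB}$ is a Killing spinor. The contraction $\kappa_{AB}o^Ao^B$ is constant along a null geodesic with parallel tangent spinor $o^A$ [26]. Since $m\wedge p$ is the parallel null bivector defined by $o^A$, we obtain

$$\varphi=C\zeta^{-3},\tag{5.6}$$

with $C$ proportional to $Q$ and constant along the ray. The flat-space limit fixes the orientation convention and the leading value of $C$. There,

$$\varphi=E\,(\mathbf E+i\mathbf B)\cdot(e_1+ie_2),\qquad \mathbf E+i\mathbf B=Q\,(\mathbf x-i\boldsymbol{\mathfrak a})/\zeta^3.$$

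We evaluate $\vartheta$ for a complete scattering ray at large $b$. In Mino time $\sigma$, defined by $d\tau=|\zeta|^2d\sigma$, the ray occupies a finite interval. On this interval $1/r$ and $\cos\theta$ solve regular differential equations, and $\varphi\,d\tau=C\bar\zeta\zeta^{-2}d\sigma$ is regular at both ends. Thus $\vartheta$ is a smooth function of $M/b$, $Q/b$, $\mathfrak a/b$ and the asymptotic angles.

This function is even in $Q$, and it vanishes if $Q=0$ or $\mathfrak a=0$. Its leading term can therefore be computed from Eq. (5.3) on a straight line, to first order in $\mathfrak a$. With $l$ the distance along the line, $r^2=b^2+l^2$, and a constant phase omitted,

$$\varphi\,d\tau=\frac{Qb}{r^3}\Big(1+3i\,\frac{\boldsymbol{\mathfrak a}\cdot\mathbf x}{r^2}\Big)dl,\qquad \int_0^l\frac{Qb}{r^3}\,dl=\frac{Ql}{br}.$$

Only $\mathfrak a_\parallel=\boldsymbol{\mathfrak a}\cdot\hat{\mathbf p}$ survives the integration, and

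$$\vartheta=-6Q^2\mathfrak a_\parallel\int_{-\infty}^\infty\frac{l^2\,dl}{(b^2+l^2)^3}+\mathcal O(b^{-4})=-\frac{3\pi Q^2\mathfrak a_\parallel}{4b^3}+\mathcal O(b^{-4}).\tag{5.7}$$

This has the same order in $1/b$ as the gravitational Faraday rotation by a Kerr black hole [27].

By smoothness, the expansion may be differentiated. Equation (5.2) with $y=p_i$ then shows that emerging light of helicity $s$ has the additional helicity-dependent deflection

$$\frac s\omega\frac{\partial\vartheta}{\partial b}=\frac{9\pi s\,Q^2\mathfrak a_\parallel}{4\,\omega b^4}+\mathcal O(b^{-5}),\tag{5.8}$$

counted positive away from the black hole. Hence the test-field equations fail at first order in the wavelength even when only light is emitted and only light is detected.

## VI. Conclusions

Equations (4.5) extend the gravitational spin Hall equations to the coupled Einstein–Maxwell system, in every dimension $n\ge4$ and for every polarization. The constant helicity is replaced by a state $z$ that evolves along the ray. This state enters through the spin tensor $S^{\mu\nu}$ and the dipole moment $d^\mu$, and the dispersion relation becomes

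$$\tfrac12p^2+\epsilon F_{\mu\nu}d^\mu p^\nu=0.$$

The equations describe the polarization-dependent part of the centroid of exact wave packets with error $\mathcal O(\epsilon^2)$. Equations (5.4) and (5.8) show that the new terms have a nonzero effect near charged black holes.

The estimate concerns linear perturbations on a fixed time interval, and its constants may grow with that interval. Plasma and vacuum polarization are not included; both can suppress conversion in astrophysical fields. Adding them, and adding scalar fields that also mix with light, are natural next steps.

## Appendix A: Exact solution of the constraints

Let $\mathcal C$ map the Cauchy data of a solution of $Pu=0$ on $\Sigma_0$ to the Cauchy data of $Gu$. After second time derivatives are eliminated, $\mathcal C$ is a matrix of differential operators on $\Sigma_0$, of orders $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.

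A spatial covector $p_i\ne0$ has two null extensions $p^\pm$. Any symbol-level Cauchy data can be written uniquely as $(q_++q_-,\ ip_0^+q_++ip_0^-q_-)$. The principal symbol of $\mathcal C$, in the sense of Douglis and Nirenberg, replaces $q_\pm$ by $i\sigma_G(p^\pm)q_\pm$. It is therefore surjective. Consequently there is a properly supported pseudodifferential operator $\mathcal Q$ with $\mathcal C\mathcal Q=1-\mathcal R$, where $\mathcal R$ is smoothing.

Choose a compact smooth domain $U\subset\Sigma_0$ whose domain of dependence contains a neighborhood of the prescribed compact set. If $\Sigma_0$ is compact, we may take $U=\Sigma_0$. Let $\mathcal E$ be a Seeley extension operator from $U$, with values supported in a fixed compact set [28]. On $C^\infty(U)$,

$$\mathcal C\mathcal Q\mathcal E=1-\mathcal R\mathcal E,$$

and $\mathcal R\mathcal E$ is compact. The range of $\mathcal C$ thus contains a closed subspace of finite codimension on which $\mathcal C$ has a continuous right inverse. Choosing finitely many further preimages extends this to a continuous linear right inverse $\mathcal C^{-1}$ on the whole range.

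Let $j$ be the Cauchy data of $u_{\rm app}$. Equation (3.2) gives $\mathcal Cj=\mathcal O(\epsilon^\infty)$. Since $\mathcal Cj$ lies in the range of $\mathcal C$, no solvability condition arises, even if the background has Killing fields. Solve $Pu=0$ with the data

$$j-\mathcal E\,\mathcal C^{-1}(\mathcal Cj|_U).$$

The energy estimates give $u-u_{\rm app}=\mathcal O(\epsilon^\infty)$. The field $Gu$ solves $P'Gu=0$ and has zero data on $U$, so it vanishes in the domain of dependence of $U$.

## Appendix B: Geometry of the screen

Write $p=Et+|p_\perp|\hat p$, where $\hat p$ is a unit vector orthogonal to $t$. On $\mathcal N$ we have $|p_\perp|=E$. For a section $e$ of the screen, the normal part of $\nabla_Ve$ is

$$\mathrm{II}_Ve=(e\cdot\nabla_Vt)\,t-(e\cdot\nabla_V\hat p)\,\hat p.$$

Differentiating the decomposition of $p$ gives, on $\mathcal N$,

$$e\cdot\nabla_Vt+e\cdot\nabla_V\hat p=e\cdot V^{\rm v}/E.\tag{B1}$$

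Since $X^{\rm v}=0$, it follows that

$$\mathrm{II}_Xe=(e\cdot\dot t)\,p/E,\qquad p\cdot\mathrm{II}_Ve=-e\cdot V^{\rm v}.\tag{B2}$$

The Gauss equation now gives

$$
\begin{aligned}
e'\cdot R^D(X,V)e&=R_{\alpha\beta\nu\mu}e'^\alpha e^\beta p^\nu V^\mu+\mathrm{II}_Xe'\cdot\mathrm{II}_Ve-\mathrm{II}_Ve'\cdot\mathrm{II}_Xe\\
&=e'^\alpha e^\beta\Big[R_{\alpha\beta\nu\mu}p^\nu V^\mu-\frac{\dot t_\alpha V^{\rm v}_\beta-\dot t_\beta V^{\rm v}_\alpha}{E}\Big].
\end{aligned}\tag{B3}
$$

Next, $e\cdot f=e\cdot Fp$ implies $e\cdot D_Vf=e\cdot\nabla_V(Fp)+\mathrm{II}_Ve\cdot Fp$. On $\mathcal N$ we have $\hat p\cdot Fp=-F(t,p)$, because $p\cdot Fp=0$. With Eq. (B1),

$$e\cdot D_Vf=e^\alpha p^\beta V^\mu\nabla_\mu F_{\alpha\beta}+e_\alpha F^{\alpha\mu}V^{\rm v}_\mu+\frac{F(t,p)}{E}\,e\cdot V^{\rm v}.\tag{B4}$$

Inserting Eqs. (B3) and (B4) into Eq. (4.3) gives Eq. (4.4).
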